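# Layered Lattice Codes Achieve the Capacity Region of the Cognitive Many-to-One Interference Channel to Within One Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the Gaussian cognitive many-to-one interference channel is determined to within one bit per user, for any number of cognitive users, all channel gains and all powers. The result also holds when the primary transmitter interferes at the cognitive receivers. The coding scheme alternates aligned lattice layers with layers carrying the primary message. The converse extracts such a layering from the estimation errors of an arbitrary code. For nonsingular channels with strong interference, the gap tends to zero as the power grows. For sufficiently weak interference, the capacity region is found exactly.

## I. Introduction

In the cognitive radio channel [1], a secondary transmitter knows the message of a primary user in advance. It can relay that message and precode its own message against it. With one cognitive user, the Gaussian capacity region is known in weak interference [2], [3], and to within half a bit per real dimension for all gains [4].

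Zhu and Gastpar [5] studied $K$ cognitive users who all know the primary message and all interfere at the primary receiver. Their main theorem is an achievable region in which each user has one scaled lattice code and the primary receiver decodes integer sums of codewords. They compare it numerically with a broadcast outer bound. The constant-gap results in [5] and its conference version [6] concern symmetric channels with restricted gains. To our knowledge, no approximation of the capacity region for general gains was available for $K\ge2$.

We give a new achievable region (Theorem 1) and prove that it is within one bit per user of capacity for every $K$ and all gains (Theorem 2). In strong interference the gap is $O(\log\log P/\log P)$ over the whole region, where $P$ is the power (Theorem 3). Lattice alignment is therefore optimal there at high SNR, including the constant term. The exact region at finite power remains open outside Proposition 1, and we do not recover the half bit of [4] for $K=1$.

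The main difficulty is that $K$ aligned signals of equal power occupy $\frac12\log K$ more signal levels than one of them does. This cost recurs in every aligned layer, so a gap independent of $K$ requires accounting for it exactly. We attach to each input its minimum mean-square error (MMSE) as a function of the noise level. After one averaging operation, the superlevel sets of these functions obey the same constraint as a layered lattice code. Each user then incurs a loss only once, however many layers there are.

Several ingredients come from earlier work. Bresler, Parekh and Tse [7] used layered lattices for the non-cognitive channel, with a gap of order $K\log K$ per user. The computation rate for unequal powers is due to Nam, Chung and Lee [8]. Cancellation of decoded sums appears in [9], lattice dirty-paper coding in [10], and their combination in [5]. The network with interference from the primary transmitter was treated in very strong interference in [11]; see [12] for a survey. Our converse uses the I-MMSE identity [13] and the inequality behind the proof of the entropy power inequality in [14]. For other uses of I-MMSE in interference channels, see [15]. Lemma 2 was suggested by joint mixability [16], although its proof is direct.

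Section II gives the model, and Section III gives basic bounds. Section IV presents the scheme and the one-bit theorem. Section V treats strong interference.

Logarithms are natural, so one bit is $\log2$. We write $\mathsf C(x)=\frac12\log(1+x)$, $[x]^+=\max\{x,0\}$ (coordinatewise for vectors), $\log^+x=[\log x]^+$, and $\nu(A)=\int_A du/u$.

## II. System Model and Problem Statement

The real channel is
$$
\mathbf y_0=\mathbf x_0+\sum_{k=1}^K b_k\mathbf x_k+\mathbf z_0,\qquad
\mathbf y_k=h_k\mathbf x_k+g_k\mathbf x_0+\mathbf z_k,\quad k\in[1:K],
$$
where $b_k,h_k\ne0$ and the noises are independent standard Gaussian vectors in $\mathbb R^n$. The model of [5] is the case $g_k=0$.

The messages $W_0,\dots,W_K$ are independent and uniform. The input $\mathbf x_0$ is a function of $W_0$, and $\mathbf x_k$ is a function of $(W_0,W_k)$. Every input satisfies $\mathbb E\|\mathbf x_k\|^2\le nP$. Receiver $k$ decodes $W_k$, and $\mathcal C$ denotes the capacity region under vanishing average error probability.

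Put $\mathbf s_0=\mathbf x_0$ and $p_0=P$. For $k\ge1$ put
$$
\mathbf s_k=b_k\mathbf x_k,\qquad p_k=b_k^2P,\qquad N_k=b_k^2/h_k^2,\qquad \gamma_k=b_kg_k/h_k .
$$
After scaling the outputs, the channel becomes
$$
\mathbf y_0=\sum_{k=0}^K\mathbf s_k+\mathbf z_0,\qquad
\mathbf y_k=\mathbf s_k+\gamma_k\mathbf s_0+\sqrt{N_k}\,\mathbf z_k,\qquad \mathbb E\|\mathbf s_k\|^2\le np_k .
$$

We compare regions through weighted sums. Let $\mathcal R\subset\mathbb R_+^{K+1}$ be compact, convex and closed under decreasing coordinates. By the separation theorem,
$$
\mu\cdot(R-\delta)\le\max_{R'\in\mathcal R}\mu\cdot R'\ \text{ for all }\mu\ge0
\quad\Longrightarrow\quad [R-\delta]^+\in\mathcal R. \tag{1}
$$

## III. Basic Bounds and Dirty-Paper Coding

For $q\in\prod_{k\ge1}[0,p_k]$ define
$$
\Psi(q)=1+\sum_{k\ge1}q_k+\Big(\sqrt{p_0}+\sum_{k\ge1}\sqrt{p_k-q_k}\Big)^2 .
$$
Expanding the square shows that $\Psi$ is nonincreasing in each $q_k$.

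Given a code, set $q_k=\frac1n\mathbb E\|\mathbf s_k-\mathbb E[\mathbf s_k|W_0]\|^2$. For $T\subseteq[1:K]$ and $t\ge0$, let $\mathbf s_T=\sum_{k\in T}\mathbf s_k$ and
$$
m_T(t)=\tfrac1n\,\mathbb E\big\|\mathbf s_T-\mathbb E[\mathbf s_T\mid \mathbf s_T+\sqrt t\,\mathbf z,\,W_0]\big\|^2,
$$
where $\mathbf z$ is an independent standard Gaussian vector. Write $m_k=m_{\{k\}}$ and $m=m_{[1:K]}$.

**Lemma 1.** For disjoint $T,T'$ and $x,y\ge0$,
$$
m_{T\cup T'}(x+y)\ge m_T(x)+m_{T'}(y). \tag{2}
$$
For $t>0$,
$$
m_k(t)\le\frac{q_kt}{q_k+t},\qquad m(t)\le\min\Big\{t,\sum_kq_k\Big\}. \tag{3}
$$
Along any reliable sequence of codes with rates $R$, and for every $\mu\ge0$,
$$
2\mu\cdot R\le\mu_0\log\Psi(q)+\Phi+o(1), \tag{4}
$$
where
$$
\Phi=\sum_{k\ge1}\mu_k\int_{N_k}^\infty\frac{m_k(t)}{t^2}dt-\mu_0\int_1^\infty\frac{m(t)}{t^2}dt .
$$

*Proof.* For (2), split the noise and reveal $\mathbf s_T+\sqrt x\,\mathbf z$ and $\mathbf s_{T'}+\sqrt y\,\mathbf z'$ separately. This can only reduce the error. The two resulting errors add, because the inputs are independent given $W_0$. Linear estimators centered at the conditional mean give (3).

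The I-MMSE identity [13], applied for each value of $W_0$, reads
$$
\tfrac2nI(\mathbf s_T;\mathbf s_T+\sqrt a\,\mathbf z\mid W_0)=\int_a^\infty m_T(t)\,t^{-2}dt .
$$
Fano's inequality gives $nR_k\le I(\mathbf s_k;\mathbf y_k|W_0)+o(n)$ for $k\ge1$, and
$$
nR_0\le h(\mathbf y_0)-h(\mathbf z_0)-I(\mathbf s_{[1:K]};\mathbf y_0|W_0)+o(n).
$$
The conditional variances add, and $\mathbb E[\mathbf s_k|W_0]$ has power at most $p_k-q_k$. The triangle inequality therefore gives $\mathbb E\|\mathbf y_0\|^2\le n\Psi(q)$. Hence $h(\mathbf y_0)-h(\mathbf z_0)\le\frac n2\log\Psi(q)$, and (4) follows. ∎

The dirty-paper region $\mathcal D$ of [5, Proposition 1] is the union over $x\in\prod_{k\ge1}[0,p_k]$ of the sets
$$
R_0\le\tfrac12\log\frac{\Psi(x)}{1+\sum_kx_k},\qquad R_k\le\mathsf C(x_k/N_k).
$$
Theorem 1 below shows that it is achievable for all $g_k$.

**Proposition 1.** If $\sum_kN_k\le1$ or $\sum_{k\ge1}\mu_k\le\mu_0$, then the maximum of $\mu\cdot R$ over $\mathcal C$ is attained in $\mathcal D$. In particular, $\mathcal C$ is the convex hull of $\mathcal D$ when $\sum_kb_k^2/h_k^2\le1$.

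The proof, given in the Appendix, extends the entropy-power argument for $K=1$ [2], [3]. The condition on the gains is the noisy-interference condition of the non-cognitive channel [17].

## IV. A Layered Lattice Scheme for Cognitive Many-to-One Channels

### A. Nested Lattice Codes

We use [8, Theorem 2]. For any finite set of positive numbers $v$, there are sequences of lattices $\Lambda(v)\subset\mathbb R^n$ such that:

- $\Lambda(v)\subseteq\Lambda(v')$ whenever $v\ge v'$;
- the second moment of $\Lambda(v)$ tends to $v$;
- each lattice is Rogers-good and Poltyrev-good.

Rogers-goodness implies that the Voronoi cell has volume $(2\pi ev)^{n/2}e^{o(n)}$ and lies in a ball of squared radius $n(v+o(1))$. Its uniform density is therefore at most $e^{o(n)}$ times the $\mathcal N(0,vI)$ density. Poltyrev-goodness implies that white Gaussian noise of variance below $v$ leaves the cell with exponentially small probability.

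Consider now a noise that is a fixed linear combination of independent Gaussian and Voronoi-uniform vectors, with limiting variance $\sigma^2$. By the density bound, exponentially small Gaussian error probabilities remain exponentially small for this noise. Thus a point of $\Lambda(v)$ can be decoded if $v>\sigma^2$. Likewise, an independent random Gaussian code of power $\Delta$ can be decoded at any rate below $\mathsf C(\Delta/\sigma^2)$.

### B. Main Results

Choose an integer $J\ge0$ and power levels at the primary receiver,
$$
1=l_0\le r_0\le l_1\le r_1\le\dots\le l_J\le r_J\le l_{J+1}.
$$

- *Cognitive layer* $j\in[0:J]$ occupies $[l_j,r_j]$. User $k\ge1$ contributes power $P_{kj}=w_{kj}(r_j-l_j)$, where $w_{kj}\ge0$ and $\sum_{k\ge1}w_{kj}=1$. We set $P_{0j}=0$.
- *Primary layer* $j\in[1:J+1]$ has power $\Delta_j=l_j-r_{j-1}$. User $k\ge0$ sends $f_{kj}$ times its codeword, where $f_{kj}\in\mathbb R$ and $\sum_{k\ge0}f_{kj}=1$.

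For $k\ge1$ put $\tilde f_{kj}=f_{kj}+\gamma_kf_{0j}$ and
$$
N_{kj}=N_k+\sum_{i=0}^{j-1}P_{ki}+\sum_{i=1}^{j}\tilde f_{ki}^2\Delta_i .
$$

**Theorem 1.** Suppose that $\sum_jP_{kj}+\sum_jf_{kj}^2\Delta_j\le p_k$ for all $k\in[0:K]$. Then all nonnegative rates satisfying
$$
R_0\le\frac12\log l_{J+1}-\sum_{j=0}^J\frac12\log\frac{r_j}{l_j}, \tag{5}
$$
$$
R_k\le\mathsf C\Big(\frac{P_{k0}}{N_k}\Big)+\sum_{j=1}^J\min\Big\{\mathsf C\Big(\frac{P_{kj}}{N_{kj}}\Big),\ \frac12\log^+\frac{w_{kj}r_j}{l_j}\Big\},\quad k\ge1, \tag{6}
$$
are achievable.

Let $\mathcal R_{J_0}$ be the closed convex hull of these rates over all parameters with $J\le J_0$.

**Theorem 2.** For every $K$, every $P$ and all channel gains,
$$
R\in\mathcal C\quad\Longrightarrow\quad[R-\delta]^+\in\mathcal R_{4K+1}.
$$
Here $\delta_k=\log2$ (one bit) for $k\ge1$, and $\delta_0=9/16$ (less than $0.82$ bit).

We make three comments.

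- The two terms in the minimum in (6) come from decoding the codeword at Receiver $k$ and the sum at Receiver 0.
- If user $k$ has power $\rho_k$ left after the lower layers, we can take $f_{k,J+1}\propto\sqrt{\rho_k}$ and $\Delta_{J+1}=(\sum_{k\ge0}\sqrt{\rho_k})^2$. We call this *beamforming on top*. With $J=0$ it gives $\mathcal D$.
- No search over integer coefficient matrices is needed. Every decoded sum has coefficients in $\{0,1\}$.

### C. Proof of Theorem 1

By continuity we may assume that the power constraints are strict. Split $W_k$ into parts with rates $R_{kj}$ strictly below the terms of (6), taking $R_{kj}=0$ if the term is zero. Split $W_0$ into parts with rates below $\mathsf C(\Delta_j/r_{j-1})=\frac12\log(l_j/r_{j-1})$, omitting empty layers. These bounds sum to (5).

*Encoding.* Encode the parts of $W_0$ by codewords $\mathbf c_j$ from independent Gaussian codebooks of powers $\Delta_j$. Put $\alpha_{kj}=P_{kj}/(P_{kj}+N_{kj})$ if $R_{kj}>0$, and $\alpha_{kj}=0$ otherwise. Define
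$$
\boldsymbol\xi_{kJ}=\tilde f_{k,J+1}\mathbf c_{J+1},\qquad
\boldsymbol\xi_{k,j-1}=(1-\alpha_{kj})\boldsymbol\xi_{kj}+\tilde f_{kj}\mathbf c_j .
$$
Thus $\boldsymbol\xi_{kj}$ depends only on the primary layers above cognitive layer $j$.

If $R_{kj}>0$, the message part selects a coset representative $\mathbf t_{kj}$ of $\Lambda(P_{kj})$ in the fine lattice $\Lambda(P_{kj}e^{-2R_{kj}})$. Otherwise $\mathbf t_{kj}=0$. With independent dithers $\mathbf d_{kj}$ uniform on the Voronoi cell of $\Lambda(P_{kj})$, let
$$
\mathbf v_{kj}=[\mathbf t_{kj}+\mathbf d_{kj}-\alpha_{kj}\boldsymbol\xi_{kj}]\bmod\Lambda(P_{kj}),\qquad
\mathbf s_k=\sum_j\mathbf v_{kj}+\sum_jf_{kj}\mathbf c_j .
$$
Here $\mathbf v_{kj}=\mathbf d_{kj}=0$ if $P_{kj}=0$. The $\mathbf v_{kj}$ are Voronoi-uniform, mutually independent, and independent of the messages and Gaussian codebooks. The vector
$$
\boldsymbol\lambda_{kj}=\mathbf v_{kj}-\mathbf d_{kj}+\alpha_{kj}\boldsymbol\xi_{kj}
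$$
is a fine lattice point in the coset of $\mathbf t_{kj}$. It is zero if $R_{kj}=0$.

*Cognitive decoding.* Receiver $k$ proceeds from $j=J$ down to $j=0$. At stage $j$ it holds $\mathbf y=\mathbf v_{kj}+\boldsymbol\xi_{kj}+\mathbf e$, where
$$
\mathbf e=\sum_{i<j}\mathbf v_{ki}+\sum_{i=1}^j\tilde f_{ki}\mathbf c_i+\sqrt{N_k}\,\mathbf z_k
$$
has variance $N_{kj}$. If $R_{kj}>0$, it forms
$$
\alpha_{kj}\mathbf y-\mathbf d_{kj}=\boldsymbol\lambda_{kj}+\alpha_{kj}\mathbf e-(1-\alpha_{kj})\mathbf v_{kj}.
$$
The noise here has variance $P_{kj}N_{kj}/(P_{kj}+N_{kj})<P_{kj}e^{-2R_{kj}}$, so $\boldsymbol\lambda_{kj}$ is decoded. The input to the next stage is $\mathbf y-\boldsymbol\lambda_{kj}-\mathbf d_{kj}=(1-\alpha_{kj})\boldsymbol\xi_{kj}+\mathbf e$.

*Primary decoding.* Receiver 0 also works downward. Once all higher layers are removed, it sees $\mathbf c_j$ in noise of variance $r_{j-1}$, so it decodes and subtracts $\mathbf c_j$.

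At cognitive layer $j\ge1$ it holds $\mathbf y=\sum_k\mathbf v_{kj}+\mathbf e$, where $\mathbf e$ has variance $l_j$, and it knows every $\boldsymbol\xi_{kj}$. With $\alpha=1-l_j/r_j$, it forms
$$
\alpha\mathbf y+\sum_k(\alpha_{kj}\boldsymbol\xi_{kj}-\mathbf d_{kj})
=\sum_k\boldsymbol\lambda_{kj}+\alpha\mathbf e-(1-\alpha)\sum_k\mathbf v_{kj}.
$$
The noise has variance $l_j(r_j-l_j)/r_j$. By (6), this is less than $P_{kj}e^{-2R_{kj}}$ whenever $R_{kj}>0$. The lattices are nested, so $\sum_k\boldsymbol\lambda_{kj}$ is decoded. This determines $\sum_k\mathbf v_{kj}$, which is subtracted. Cognitive layer 0 is never decoded.

By the density bound, $\|\mathbf s_k\|^2>np_k$ has vanishing probability. In that event the transmitter sends zero. Fixing a good realization of the dithers and codebooks completes the proof. ∎

### D. Proof of Theorem 2

Fix a code and weights $\mu\ge0$. For $\theta\in(0,1)$ define
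$$
\kappa=\frac{2(1-\theta)}\theta,\qquad E_T(u)=\int_0^u\big(m_T(x)-\theta x\big)dx,\qquad A_T=\{u>0:E_T(u)>0\}.
$$
Write $A_k=A_{\{k\}}$ and $B=A_{[1:K]}$. By (2), $E_T$ increases with $T$. By (3), these open sets are bounded.

**Lemma 2.** If $u_k\in A_k$ for all $k$ in a nonempty set $T$, then $[\max_Tu_k,\ \sum_Tu_k]\subseteq A_T$.

*Proof.* We use induction on $|T|$, the case $|T|=1$ being trivial. Write $T=T'\cup\{k\}$, $a=\sum_{i\in T'}u_i\in A_{T'}$ and $b=u_k$. Let $t$ lie in the stated interval. The cases $t\le a$ and $t=b$ follow from the induction hypothesis and monotonicity in $T$. So assume $\max\{a,b\}<t\le a+b$, and put $c=t-b\in(0,a]$.

Inequality (2) remains true with $m_T(x)-\theta x$ in place of $m_T(x)$. If $E_{T'}(c)\ge0$, average it over the segment from $(x,y)=(0,0)$ to $(c,b)$:
$$
\frac{E_T(t)}t\ge\frac{E_{T'}(c)}c+\frac{E_k(b)}b>0 .
$$
If $E_{T'}(c)<0$, then $c<a$. Average instead over the segment from $(a,0)$ to $(c,b)$:
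$$
\frac{E_T(t)-E_T(a)}{t-a}\ge\frac{E_{T'}(a)-E_{T'}(c)}{a-c}+\frac{E_k(b)}b>0 .
$$
Since $E_T(a)\ge E_{T'}(a)>0$, we again obtain $E_T(t)>0$. ∎

**Lemma 3.** Let $(l,r)$ be a component of $B$. For each $k$ such that $A_k$ meets it, put $Q_k=\sup(A_k\cap(l,r))$. Then
$$
\sum_kQ_k\le r,\qquad l+Q_k\le\kappa q_k .
$$

*Proof.* If $\sum_kQ_k>r$, choose $u_k\in A_k\cap(l,r)$ with $\sum_ku_k\ge r$. Lemma 2 gives $r\in B$, a contradiction.

Next let $u\in A_k\cap(l,r)$. Since $l\notin B$, we have $E_k(l)\le0<E_k(u)$. So the mean of $m_k$ on $[l,u]$ exceeds $\theta y$, where $y=(l+u)/2$. The bound on $m_k$ in (3) is concave, so this mean is at most $q_ky/(q_k+y)$. Hence $l+u<\kappa q_k$. ∎

*Step 1: Integration over the threshold.* We have $u\in A_T$ exactly when $\theta<2u^{-2}\int_0^um_T$, and the right side is at most 1. Fubini's theorem gives, for $a>0$,
$$
\int_0^1\nu\big(A_T\cap[a,\infty)\big)d\theta=\int_0^\infty\frac{m_T(x)}{\max\{x,a\}^2}dx .
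$$
Apply this to $A_k$ with $a=N_k$ and to $B$ with $a=2$. Since $\frac14\int_0^1m\le\frac18$, we obtain
$$
\Phi\le\frac{\mu_0}8+\int_0^1V(\theta)\,d\theta, \tag{7}
$$
where
$$
V(\theta)=\sum_{k\ge1}\mu_k\nu\big(A_k\cap[N_k,\infty)\big)-\mu_0\nu\big(B\cap[2,\infty)\big).
$$

*Step 2: Reduction to $4K+1$ blocks.* Fix $\theta$ and $\varepsilon>0$. A *block* consists of a number $l\ge0$, a nonempty set $T$, and numbers $Q_k>l$ with $l+Q_k\le q_k$ for $k\in T$. Its interval is $(l,r)$ with $r=\sum_TQ_k$.

For a family of blocks with disjoint intervals, let $U_0$ be the union of the intervals $(l,r)$. Let $U_k$ be the union of the intervals $(l,Q_k)$ over blocks containing user $k$. With $a_0=2/\kappa$ and $a_k=N_k/\kappa$, define the *value* of the family as
$$
\sum_{k\ge1}\mu_k\nu\big(U_k\cap[a_k,\infty)\big)-\mu_0\nu\big(U_0\cap[a_0,\infty)\big).
$$

By Lemma 3, dividing all levels by $\kappa$ gives a countable family with $U_k\supseteq A_k/\kappa$ and $U_0\subseteq B/\kappa$. Its value is at least $V(\theta)$, and is an absolutely convergent sum over the blocks. Keep finitely many blocks, each of positive value, with total value at least $V(\theta)-\varepsilon$.

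Mark the points $a_0,\dots,a_K$ and $q_1/2,\dots,q_K/2$. At most $2K+1$ intervals contain a mark. Every other block lies between two consecutive marks $0<x<y$, because it has positive value and satisfies $l<q_k/2$ for $k\in T$.

Consider the blocks between $x$ and $y$. Their values depend only on the ratios $Q_k/l$ and $r/l$. Choose the block with the largest ratio of value to $\log(r/l)$. Define $\eta\ge1$ so that the total $\nu$-length of all these blocks is $\eta\log(r/l)$. Replace them by the single block
$$
l'=x,\qquad Q_k'=x(Q_k/l)^\eta,\quad k\in T.
$$
Its right end satisfies $r'\le x(r/l)^\eta\le y$. For $k\in T$ we have $q_k/2>l\ge x$, hence $q_k/2\ge y$ and $l'+Q'_k\le q_k$. The new value is at least $\eta$ times that of the chosen block, so the total value does not decrease. At most $4K+1$ blocks remain.

*Step 3: From blocks to layers.* In each block, give user $k\in T$ the share $w_k=Q_k/r$ and the power $w_k(r-l)$. The other users get share zero.

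Let $t_*$ be the smallest $t$ for which $[0,t]\setminus U_0$ has Lebesgue measure 1. It lies in no block interval. Merge the blocks to its left into cognitive layer 0 by adding their powers. Then $r_0=t_*$. The remaining blocks become cognitive layers $1,\dots,J$. For $1\le j\le J$ take $f_{0j}=0$ and $f_{kj}=w_{kj}$, and use beamforming on top.

The power that any user spends below a block $(l,r)$ is at most $l$. Applying this to the highest block containing user $k$, its total power $q_k'$ below the top layer satisfies
$$
q_k'\le l+Q_k\le q_k .
$$
A user in no block has $q'_k=0$. So the power constraints hold. Also $\sum_kq'_k\le r_J-1$, because $\sum_kw_{kj}^2\le1$. Therefore
$$
l_{J+1}\ge\Psi(q')\ge\Psi(q).
$$

For each block containing user $k$,
$$
\min\Big\{1+\frac{w_k(r-l)}{N_k+l},\ \frac{w_kr}l\Big\}\ge\frac{N_k+Q_k}{N_k+l}.
$$
Since $N_{kj}\le N_k+l_j$, this bounds the terms of (6) with $j\ge1$. It also bounds the term with $j=0$, after telescoping $\log(1+P_{k0}/N_k)$ over the merged blocks. The scheme thus achieves rates $R'$ with
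$$
2R_k'\ge\int_{U_k}\frac{du}{u+N_k}\ge\nu\big(U_k\cap[a_k,\infty)\big)-\log(1+\kappa). \tag{8}
$$
The last step uses $\int_{a_k}^\infty\big(\frac1u-\frac1{u+N_k}\big)du=\log(1+\kappa)$.

For the primary user we claim that
$$
\sum_{j=0}^J\log\frac{r_j}{l_j}=\log t_*+\nu\big(U_0\cap[t_*,\infty)\big)\le\nu\big(U_0\cap[a_0,\infty)\big)+\log(1+a_0).
$$
If $t_*<a_0$, this follows from $\log t_*+\nu([t_*,a_0])=\log a_0$. If $t_*\ge a_0$, the set $[a_0,t_*]\setminus U_0$ has Lebesgue measure at most 1. Its $\nu$-measure is then at most $\log(1+1/a_0)$, which again gives the claim. By (5),
$$
2R_0'\ge\log\Psi(q)-\nu\big(U_0\cap[a_0,\infty)\big)-\log(1+2/\kappa). \tag{9}
$$

*Step 4: The constants.* Let $S=\max\{2\mu\cdot R':R'\in\mathcal R_{4K+1}\}$. Combining (8) and (9) and letting $\varepsilon\to0$ gives
$$
\mu_0\log\Psi(q)+V(\theta)\le S+\mu_0\log\frac1{1-\theta}+\sum_{k\ge1}\mu_k\log\frac{2-\theta}\theta .
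$$
The last two logarithms integrate over $(0,1)$ to $1$ and $2\log2$. By (4) and (7), every $R\in\mathcal C$ satisfies
$$
2\mu\cdot R\le S+\tfrac98\mu_0+2\log2\sum_{k\ge1}\mu_k .
$$
The theorem follows from (1). ∎

## V. Channels With Strong Interference

When the cross gains dominate, one aligned layer and time sharing close the gap at high SNR. No symmetry is required.

**Theorem 3.** Fix gains with $|b_k|\ge|h_k|$ for all $k$ and $\sum_k\gamma_k\ne1$. There is a constant $c$, depending only on $K$ and the gains, such that for all sufficiently large $P$,
$$
R\in\mathcal C\quad\Longrightarrow\quad\Big[R-c\,\frac{\log\log P}{\log P}\,\mathbf 1\Big]^+\in\mathcal R_1 .
$$

The condition $\sum_k\gamma_k\ne1$ says that the channel matrix is nonsingular. It always holds in the model of [5].

*Proof.* Put $L=\log P$ and $L'=L-3\log L$. Implied constants depend only on $K$ and the gains. By homogeneity and continuity we may take $\mu_0=1$. Let $M=\sum_{k\ge1}\mu_k$. By (1) and (4), it suffices to find, for each code, a point $R'\in\mathcal R_1$ with
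$$
\log\Psi(q)+\Phi\le2\mu\cdot R'+(1+M)\,O(\log L/L). \tag{10}
$$
If $M\le1$, then $m\ge m_k$ and $N_k\ge1$ give $\Phi\le0$. Pure beamforming achieves $2R_0'=\log\Psi(0)\ge\log\Psi(q)$, which proves (10). Assume from now on that $M>1$. Terms with $\mu_k=0$ are omitted below.

Replace $q_k$ by $\max\{q_k,p_k/L\}$. This preserves (3) and lowers $\log\Psi(q)$ by $O(1/L)$. Define
$$
N=\max_kN_k,\qquad M(t)=\sum_{k\ge1}\mu_k\mathbb 1\{N_k\le t\},\qquad\Gamma=\int_1^N[1-M(t)]^+\frac{dt}t .
$$

*Step 1: An outer bound.* For $\beta\in[0,1]$ let $\psi_\beta(w)=w\,(1+\beta\log^+(1/w)/L')$. This is increasing on $[0,\infty)$ once $L'>1$. Let $w$ be a probability vector with $\psi_\beta(w_k)\le\mu_k$ for all $k$, and let $H(w)$ be its entropy. We show that
$$
\Phi\le\sum_k\mu_k\log\frac{q_k}{N_k}+\Gamma-\sum_kw_k\log q_k-\beta H(w)+(1+M)\,O(1/L). \tag{11}
$$

Let $\tau=\infty$ with probability $1-\beta$. Otherwise let $\tau$ be log-uniform on $[L,P/L^2]$, an interval of $\nu$-length $L'$. Put
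$$
v_k(t)=\frac{\mu_k\mathbb 1\{N_k\le t\}}{\max\{1,M(t)\}}\quad(t\le N),\qquad v_k(t)=w_k\quad(t>N).
$$
By (2), $m(t)\ge\sum_kv_k(t)m_k(t)$ and $m(t)\ge\sum_km_k(w_kt)$. Use the first bound for $t<\tau$ and the second for $t\ge\tau$:
$$
\int_1^\infty\frac{m(t)}{t^2}dt\ge\sum_k\Big[\int_1^\tau v_k(u)\frac{m_k(u)}{u^2}du+w_k\int_{\max\{N,w_k\tau\}}^\infty\frac{m_k(u)}{u^2}du\Big]. \tag{12}
$$
After averaging over $\tau$, the coefficient of $m_k(u)/u^2$ on the right is at most $\mu_k\mathbb 1\{u\ge N_k\}$. This is clear for $u\le N$. For $u>N$ the coefficient equals
$$
w_k\big(1+\Pr\{u<\tau\le u/w_k\}\big)\le\psi_\beta(w_k)\le\mu_k .
$$
Substituting the averaged bound into $\Phi$ leaves a nonnegative coefficient on each $m_k$. We may therefore replace $m_k(u)$ throughout by its upper bound $q_ku/(q_k+u)$.

We now evaluate the right side of (12) after this replacement. For finite $\tau$, the first integrals sum to at least $\log\tau-\Gamma-\tau/\min_kq_k$, and $\tau/\min_kq_k=O(1/L)$. Each second term is at least $w_k\log(q_k/(w_k\tau))-N/L$. The total is at least
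$$
\sum_kw_k\log q_k+H(w)-\Gamma-O(1/L).
$$
For $\tau=\infty$, splitting the integral at $N$ gives the same bound without $H(w)$. Since $\log(1+q_k/N_k)=\log(q_k/N_k)+O(1/L)$, (11) follows.

*Step 2: Choice of $w$ and $\beta$.* Let $\bar w_k=\psi_1^{-1}(\mu_k)$.

Suppose first that $\sum_k\bar w_k<1$. Since $M>1$, there is a $\beta\in(0,1)$ for which the numbers $w_k=\psi_\beta^{-1}(\mu_k)$ sum to 1. Then $M-1=\beta H(w)/L'$, so
$$
\sum_k(\mu_k-w_k)\log q_k\le(M-1)(L+O(1))=\beta H(w)+O(\log L/L).
$$
Also $\Gamma\le\sum_k\mu_k\log N_k$, because $[1-M(t)]^+\le M-M(t)$. Hence (11) gives $\Phi\le(1+M)O(\log L/L)$, and pure beamforming proves (10).

Suppose now that $\sum_k\bar w_k\ge1$. Take $\beta=1$. By continuity there is an $r\ge\min_kq_k$ for which the numbers $w_k=\min\{\bar w_k,q_k/r\}$ sum to 1. Put $Q_k=rw_k\le q_k$. Then (11) becomes
$$
\Phi\le\sum_k\mu_k\log\frac{Q_k}{N_k}+\Gamma-\log r+\sum_k(\mu_k-w_k)\log\frac{q_k}{Q_k}+(1+M)\,O(1/L). \tag{13}
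$$
A term of the last sum can be nonzero only if $w_k=\bar w_k$. It then equals
$$
\frac{w_k\log(1/w_k)}{L'}\Big(\log\frac{q_k}r+\log\frac1{w_k}\Big),
$$
which is $O(\log L/L)$ because $q_k/r=O(L)$.

*Step 3: The matching scheme.* Let $l=\min\{t\ge1:M(t)\ge1\}\le N$. Then
$$
\Gamma=\log l-\sum_k\mu_k\log^+(l/N_k).
$$
Apply Theorem 1 with
$$
J=1,\qquad r_0=1,\qquad l_1=l,\qquad r_1=l+(1-1/L)r,\qquad w_{k1}=w_k .
$$
Take $f_{01}=1/(1-\sum_k\gamma_k)$ and $f_{k1}=-\gamma_kf_{01}$. Primary layer 1 then costs each user $O(1)$ power and vanishes at every cognitive receiver, so $N_{k1}=N_k$.

For large $P$, user $k$ has at least $(1-1/L)(p_k-Q_k)$ power left, where $Q_0=0$. Beamforming on top gives $l_2\ge(1-1/L)\Psi(Q)\ge(1-1/L)\Psi(q)$. Since $r_1\le r$ for large $P$,
$$
2R_0'\ge\log\Psi(q)-\log\frac rl-O(1/L),\qquad
2R_k'\ge\log\frac{Q_k}{\max\{l,N_k\}}-O(1/L).
$$
Comparing the weighted sum of these rates with (13) proves (10). ∎

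## Appendix: Proof of Proposition 1

Restrict all sums to the set $T$ of cognitive users with $\mu_k>0$. Let $0<N_k'\le N_k$ with $\sum_kN_k'\le1$. By (3), there are $y_k\in[0,q_k]$ with
$$
\int_{N_k'}^\infty m_k(t)\,t^{-2}dt=\log(1+y_k/N_k').
$$
The conditional entropy power inequality [18, Ch. 2] states that $e^{2h(\cdot\,|W_0)/n}$ is superadditive over summands that are independent given $W_0$. Apply it to the vectors $\mathbf s_k+\sqrt{N_k'}\,\mathbf z_k$ and an independent Gaussian vector of variance $1-\sum_kN_k'$. Since $m\ge m_T$, this gives $\int_1^\infty m(t)\,t^{-2}dt\ge\log(1+\sum_ky_k)$. Therefore
$$
\Phi\le\max_{0\le y\le q}F_{N'}(y),\qquad F_{N'}(y)=\sum_k\mu_k\log\Big(1+\frac{y_k}{N_k'}\Big)-\mu_0\log\Big(1+\sum_ky_k\Big).
$$
Write $F$ for this function when $N'_k=N_k$ for all $k$, and let $x$ maximize $F$ on the box $0\le y\le q$. Because $\Psi(x)\ge\Psi(q)$, it suffices by (4) to show that $\Phi\le F(x)$. If $\sum_kN_k\le1$, take $N_k'=N_k$.

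Otherwise normalize so that $\mu_0=1\ge\sum_k\mu_k$. Put $r=1+\sum_kx_k$ and $N_k'=\min\{N_k,\mu_kr\}$. If $x_k>0$, optimality gives $N_k+x_k\le\mu_kr$, so $N_k'=N_k$. Thus $F_{N'}(x)=F(x)$, and $N_k'+x_k\le\mu_kr$ for every $k$. Summing over $k$ gives $\sum_kN_k'\le1$.

At $x$, the $k$th partial derivative of $F_{N'}$ equals that of $F$ if $N_k'=N_k$, and is zero otherwise. So $x$ satisfies the first-order conditions for $F_{N'}$ on the box. As $\sum_kN_k'\le1$, the function $F_{N'}$ is concave in the variables $\log(y_k+N_k')$. Hence $x$ maximizes it, and $\Phi\le F(x)$. ∎

## References

[1] N. Devroye, P. Mitran and V. Tarokh, "Achievable rates in cognitive radio channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[2] W. Wu, S. Vishwanath and A. Arapostathis, "Capacity of a class of cognitive radio channels: Interference channels with degraded message sets," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

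[3] A. Jovičić and P. Viswanath, "Cognitive radio: An information-theoretic perspective," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] S. Rini, D. Tuninetti and N. Devroye, "Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1010.5806.

[5] J. Zhu and M. Gastpar, "Lattice codes for many-to-one interference channels with and without cognitive messages," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1404.0273.

[6] J. Zhu and M. Gastpar, "Lattice codes for many-to-one cognitive interference networks," in *Proc. IEEE ISIT*, 2013.

[7] G. Bresler, A. Parekh and D. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0809.3554.

[8] W. Nam, S.-Y. Chung and Y. H. Lee, "Nested lattice codes for Gaussian relay networks with interference," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:0902.2436.

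[9] B. Nazer, "Successive compute-and-forward," in *Proc. Int. Zurich Seminar on Communications*, 2012.

[10] U. Erez, S. Shamai and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[11] A. Jafarian and S. Vishwanath, "On the capacity of multi-user cognitive radio networks," in *Proc. IEEE ISIT*, 2009.

[12] D. Maamari, D. Tuninetti and N. Devroye, "Multi-user cognitive interference channels: A survey and new capacity results," arXiv:1510.06804.

[13] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[14] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[15] R. Bustin, H. V. Poor and S. Shamai, "Optimal point-to-point codes in interference channels: An incremental I-MMSE approach," arXiv:1510.08213.

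[16] B. Wang and R. Wang, "Joint mixability," *Math. Oper. Res.*, vol. 41, 2016.

[17] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0802.3495.

[18] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
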